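\documentclass[12pt]{amsart}
\usepackage{a4wide,amssymb}

\DeclareMathOperator{\dens}{dens}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\ind}{ind}
\newcommand{\Rep}{\mathrm{Rep}}
\newcommand{\oh}{\mathrm{oh}}
\newcommand{\bb}{\mathfrak{b}}
\newcommand{\hot}{\mathbin{\hat\otimes}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Fredholm modules and $KK$-theory beyond separability]
{Algebraic $K$-theory of Fredholm modules and $KK$-theory beyond separability}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{19K35, 19K33, 19D99, 46L80, 03E17}
\keywords{Category of Fredholm modules, nonconnective algebraic $K$-theory,
$KK$-theory, operator homotopy, bounding number}

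\begin{abstract}
Let $G$ be a locally compact group and let $A$, $B$ be trivially graded real or
complex $G$-$C^*$-algebras. The nonconnective algebraic $K$-theory of the
category of Fredholm $(A,B)$-modules is shown to be $KK^G_{*-1}(A,B)$ whenever
the density of $A$ and the number of compact sets needed to cover $G$ are less
than the bounding number $\bb$. Both bounds are optimal, the first one already
for commutative algebras. In particular, the statement for algebras of density
$\aleph_1$ is independent of ZFC.
\end{abstract}

\maketitle

\section*{Introduction}

Fredholm modules over a pair of $C^*$-algebras form an additive category
$\Rep(A,B)$, and one can ask how much of Kasparov's theory is seen by the
algebraic $K$-theory of this category. Kandelaki \cite{kan} proved that
\begin{equation}\label{intro}
\mathbb K^a_n(\Rep(A,B))\simeq KK_{n-1}(A,B),\qquad n\in\mathbb Z,
\end{equation}
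when $A$ is separable, $B$ is $\sigma$-unital, and both carry an action of a
compact metrizable group. He announced without proof a version for locally
compact groups.

The aim of this paper is to find the exact size restrictions under which
\eqref{intro} holds. They are given by the bounding number $\bb$, the least
cardinality of a family of functions $\mathbb N\to\mathbb N$ which is not
eventually dominated by a single function. We prove \eqref{intro} for every $B$,
every $A$ of density less than $\bb$, and every locally compact group covered by
fewer than $\bb$ compact sets. We then show that it fails as soon as either
cardinal is allowed to equal $\bb$. For arbitrary $A$, $B$ and $G$, we identify
the left side of \eqref{intro} with the group of Kasparov modules up to operator
homotopy.

Let us recall the related work. The description of $KK$-groups as topological
$K$-groups of commutants goes back to Paschke \cite{pas}. Roe \cite{roe} treated
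real and graded algebras. Thomsen \cite{tho} obtained such a duality for
separable $A$ and $B$ and a second countable locally compact group, and Bunke,
Engel and Land \cite{bel} gave a categorical version for spaces with an action of
a countable discrete group. Corti\~nas and Phillips \cite{cp} showed that
algebraic and topological $K$-theory agree on properly infinite $C^*$-algebras.
For separable algebras and second countable groups our theorem is essentially a
categorical combination of the ideas of \cite{tho} and \cite{cp}. What is new
here is the passage beyond separability and the optimality of the bounds.

For separable $A$, homotopy and stable operator homotopy of Kasparov modules
coincide, by theorems of Kasparov and Skandalis \cite{kas80,ska84,kas88}. For
nonseparable algebras it is customary to change the definition of $KK$. This is
done by limits over separable subalgebras in \cite{ska88}, by
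$\infty$-categorical methods (see \cite{bd}), and by nets of Fredholm operators
in the recent paper of Choi \cite{choi}. We keep the classical cycles. One of our
counterexamples is contractible, so no homotopy invariant extension of $KK$ can
restore \eqref{intro}.

Some remarks on the method are in order. The positive result rests on a version
of Kasparov's technical theorem for fewer than $\bb$ operators, whose proof
follows the scheme of Higson \cite{hig}. The sequential quasicentral approximate
units which it needs were constructed by Vaccaro \cite[Proposition 2.1]{vac} for
algebras on a separable Hilbert space of density less than $\mathfrak p$, a
cardinal not exceeding $\bb$. Domination arguments are familiar in the study of
coronas \cite{far}, and $\bb$ occurs in connection with central sequences in
\cite{fhkt}. The counterexamples were suggested by the theorem of Johnson and
Parrott \cite{jp} on essential commutants of von Neumann algebras, although that
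theorem is not used.

\section{The main theorems and an outline of the proof}\label{main}

The ground field $k$ is $\mathbb R$ or $\mathbb C$, and $G$ is a locally compact
Hausdorff group. A $G$-algebra is a $C^*$-algebra over $k$ with a pointwise norm
continuous action of $G$. It is trivially graded unless we say otherwise. Hilbert
modules are countably generated and carry a continuous action of $G$. We write
$\mathcal L$ and $\mathcal K$ for the adjointable and the compact operators, and
$S\sim T$ if $S-T$ is compact. We put $gT=g\circ T\circ g^{-1}$ and call $T$
\emph{$G$-continuous} if $g\mapsto gT$ is norm continuous. Commutators are
graded. A \emph{symmetry} is a selfadjoint unitary.

Let $\dens A$ be the least cardinality of a dense subset of $A$, and let $\cov G$
be the least number of compact sets covering $G$. Recall that
$\aleph_1\le\bb\le2^{\aleph_0}$. The continuum hypothesis gives $\bb=\aleph_1$,
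while Martin's axiom gives $\bb=2^{\aleph_0}$ and is consistent with
$2^{\aleph_0}>\aleph_1$; see \cite{blass}.

\subsection{On the categories $Rep_G(A,B)$ and $\Rep_G(A,B)$}

An object of $Rep_G(A,B)$ is a pair $X=(E,\phi)$ consisting of a Hilbert
$B$-module and an equivariant $*$-homomorphism $\phi:A\to\mathcal L(E)$. A
morphism $(E,\phi)\to(E',\phi')$ is a $G$-continuous $T\in\mathcal L(E,E')$ with
\begin{equation}\label{mor}
T\phi(a)\sim\phi'(a)T,\qquad (gT-T)\phi(a)\sim0\qquad(a\in A,\ g\in G).
\end{equation}
This is an essentially small additive $C^*$-category. Adjoining the ranges of
projections gives its idempotent completion $\Rep_G(A,B)$. We denote by
$\mathbb K^a_n$ the Pedersen--Weibel algebraic $K$-groups and by $\mathbb K^t_n$
Karoubi's topological $K$-groups.

Let $\Rep^{\mathrm{inv}}_G(A,B)$ be defined in the same way with $G$-invariant
morphisms only. For compact metrizable $G$ this is the category of \cite{kan}.

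\subsection{On the groups $KK$ and $KK^{\oh}$}

Here $B$ may be graded. A \emph{Kasparov $(A,B)$-module} \cite{kas88} is a triple
$(E,\phi,F)$, where $E$ is a graded Hilbert $B$-module, $\phi$ is an equivariant
representation by even operators, and $F$ is an odd $G$-continuous operator such
that
$$
[F,\phi(a)],\qquad (F^2-1)\phi(a),\qquad (F-F^*)\phi(a),\qquad (gF-F)\phi(a)
$$
are compact. It is \emph{degenerate} if these operators vanish. A
\emph{homotopy} is a Kasparov $(A,C([0,1],B))$-module. An \emph{operator
homotopy} is a path of Kasparov modules in which $E$ and $\phi$ are fixed and $F$
varies norm continuously.

The group $KK(A,B)$ consists of the homotopy classes of Kasparov modules; we omit
$G$ from the notation. The group $KK^{\oh}(A,B)$ consists of their classes under
the relation generated by unitary equivalence, operator homotopy and addition of
degenerate modules. There is a canonical epimorphism $KK^{\oh}\to KK$. These
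elementary facts need no separability; see \cite[\S17]{bla}.

Let $C_m$ be the Clifford algebra on $m$ odd skew-adjoint generators of square
$-1$. Put $KK_m(A,B)=KK(A,B\hot C_m)$, and define $KK^{\oh}_m$ likewise. By
Morita equivalence these groups are $8$-periodic in $m$, which defines them for
all $m\in\mathbb Z$.

We can now state the results.

\begin{theorem}\label{A}
Let $G$ be a locally compact group and let $A$, $B$ be $G$-algebras.
\begin{enumerate}
\item For all $n\in\mathbb Z$ there are isomorphisms, natural in $A$,
$$
\mathbb K^a_n(\Rep_G(A,B))\simeq\mathbb K^t_n(\Rep_G(A,B))\simeq
KK^{\oh}_{n-1}(A,B).
$$
Hence there are natural epimorphisms
$\lambda_n:\mathbb K^a_n(\Rep_G(A,B))\to KK_{n-1}(A,B)$.
\item If $\dens A<\bb$ and $\cov G<\bb$, then every $\lambda_n$ is an
isomorphism.
\item If $G$ is compact, the inclusion
$\Rep^{\mathrm{inv}}_G(A,B)\subset\Rep_G(A,B)$ induces isomorphisms on all
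$\mathbb K^a_n$ and $\mathbb K^t_n$.
\end{enumerate}
\end{theorem}

Since $\bb$ is uncountable, part (2) applies to all separable $A$ and all
$\sigma$-compact $G$. Together with part (3), it contains
\cite[Theorem 1.2]{kan}.

\begin{theorem}\label{B}
Let $B=k$.
\begin{enumerate}
\item For trivial $G$, there is a commutative $A$ of density $\bb$ for which
$\lambda_1$ is not injective.
\item For trivial $G$, there is a contractible type I algebra $A$ of density
$\bb$. It has $KK_*(A,k)=0$, while $\mathbb K^a_1(\Rep_G(A,k))$ contains a free
abelian group of rank $2^{\aleph_0}$.
\item The conclusion of \textup{(2)} also holds for a discrete abelian group $G$
of cardinality $\bb$ and a separable, equivariantly contractible $G$-algebra $A$.
\end{enumerate}
\end{theorem}

\begin{corollary}
For an infinite cardinal $\kappa$ the following are equivalent:
\begin{enumerate}
\item $\lambda_*$ is an isomorphism whenever $\dens A\le\kappa$ and
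$\cov G\le\kappa$;
\item $\lambda_1$ is an isomorphism whenever $G$ is trivial, $B=k$, and $A$ is
commutative of density at most $\kappa$;
\item $\kappa<\bb$.
\end{enumerate}
For $\kappa=\aleph_1$ these statements are independent of ZFC.
\end{corollary}

\textit{Outline of proof.} Section \ref{comp} compares algebraic with topological
$K$-theory and replaces $Rep_G(A,B)$ by its quotient by the locally compact
operators. This also gives Theorem \ref{A}(3). Section \ref{cliff} computes the
$K$-groups of the quotient with the aid of Clifford algebras, which proves
Theorem \ref{A}(1). Neither step uses excision in $A$ or any countability
assumption on $A$, $B$ or $G$. Theorem \ref{A}(2) thus becomes the assertion that
homotopic modules have the same class in $KK^{\oh}$, proved in Section
\ref{homot}. In Section \ref{fail} we construct indices which are preserved by
operator homotopies but not by homotopies, and deduce Theorem \ref{B}.

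\begin{remark}
Invariant morphisms cannot be retained for general $G$. Let $G=\mathbb Z$ and
$A=B=\mathbb C$. For each $z\in S^1$, passing to the $z$-eigenspace of the action
is a functor from $\Rep_G^{\mathrm{inv}}(\mathbb C,\mathbb C)$ to the
nonequivariant category. Letting $\mathbb Z$ act by $z$ is a functor in the other
direction. These functors show that
$\mathbb K^a_1(\Rep_G^{\mathrm{inv}}(\mathbb C,\mathbb C))$ contains
$\bigoplus_{S^1}\mathbb Z$, whereas the equivariant group
$KK_0(\mathbb C,\mathbb C)$ is $\mathbb Z$.
\end{remark}

\section{Remarks on the $K$-theory of the category $\Rep_G(A,B)$}\label{comp}

Let $\mathcal C$ be an additive $C^*$-category, $\tilde{\mathcal C}$ its
idempotent completion, and $\mathcal D(X)$ the endomorphism algebra of an object
$X$. Write $X\le X'$ if there is an isometry $v:X\to X'$. The map on $K$-theory
induced by $T\mapsto vTv^*$ does not depend on $v$, and
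\begin{equation}\label{colim}
\mathbb K^a_n(\tilde{\mathcal C})=\varinjlim_X K^a_n(\mathcal D(X)),\qquad
\mathbb K^t_n(\tilde{\mathcal C})=\varinjlim_X K^t_n(\mathcal D(X)).
\end{equation}
If $\mathcal I$ is a closed ideal, the groups $\varinjlim K^t_n(\mathcal I(X))$
fit into a long exact sequence with the topological $K$-groups of
$\tilde{\mathcal C}$ and $\widetilde{\mathcal C/\mathcal I}$. For these facts see
\cite[\S2]{kan}.

We shall use Karoubi's conjecture: for every $C^*$-algebra $R$ over $k$, the
natural map $K^a_n(R\otimes\mathcal K)\to K^t_n(R\otimes\mathcal K)$ is bijective
for all $n\in\mathbb Z$. It is proved in \cite{kar79} and
\cite[Theorem 10.9]{sw} for $k=\mathbb C$, and in \cite{kw} for $k=\mathbb R$.

For an object $X=(E,\phi)$ put $X^\infty=(E\otimes\ell^2,\phi\otimes1)$.

\begin{proposition}\label{algtop}
The map $\mathbb K^a_n(\Rep_G(A,B))\to\mathbb K^t_n(\Rep_G(A,B))$ is an
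isomorphism for all $n$.
\end{proposition}

\begin{proof}
(cf.\ \cite{cp}) The objects $X^\infty$ are cofinal in \eqref{colim}. The algebra
$R=\mathcal D(X^\infty)$ contains $1\otimes\mathcal L(\ell^2)$, hence a sequence
of isometries $s_i$ with orthogonal ranges. Consider the $*$-homomorphisms
$$
R\to R\otimes\mathcal K\to R,\qquad x\mapsto x\otimes e_{11},\quad
x\otimes e_{ij}\mapsto s_ixs_j^*.
$$
Their composite is $x\mapsto s_1xs_1^*$, which induces the identity in both
theories. So the comparison map for $R$ is a retract of the comparison map for
$R\otimes\mathcal K$, and is therefore bijective.
\end{proof}

Let $\mathcal I$ be the ideal of those morphisms $T$ of $Rep_G(A,B)$ for which
$T\phi(a)\sim0$ for all $a\in A$. Put $\mathcal Q=Rep_G(A,B)/\mathcal I$, and
write $\dot T$ for the image of $T$ in $\mathcal Q$.

\begin{proposition}\label{quot}
The map $\mathbb K^t_n(\Rep_G(A,B))\to\mathbb K^t_n(\tilde{\mathcal Q})$ is an
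isomorphism for all $n$.
\end{proposition}

\begin{proof}
(cf.\ \cite[Theorem 3.5]{kan}) We show that
$\varinjlim K^t_n(\mathcal I(X))=0$. For $X=(E,\phi)$ put $X_0=(E,0)$. Then
$\mathcal I(X_0)$ is the algebra of all $G$-continuous operators on $E$, and
$M_2(\mathcal I(X))\subset\mathcal I(X\oplus X_0)$. By rotation, the embedding
$T\mapsto T\oplus0$ of $\mathcal I(X)$ into $\mathcal I(X\oplus X_0)$ is
homotopic to $T\mapsto0\oplus T$. Hence every class in the limit comes from some
$\mathcal I(X_0)$.

Let $j,\mu:\mathcal I(X_0)\to\mathcal I(X_0^\infty)$ be given by
$j(T)=T\oplus0\oplus0\oplus\cdots$ and $\mu(T)=T\oplus T\oplus\cdots$. Then $\mu$
is the orthogonal sum of $j$ and the conjugate of $\mu$ by the shift. Thus
$\mu_*=j_*+\mu_*$, and $j_*=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}(3)]
The two preceding proofs apply unchanged to invariant morphisms. It remains to
see that the two quotient categories coincide. The canonical functor between them
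is faithful and bijective on objects. It is also full. Indeed, if $T$ satisfies
\eqref{mor}, the norm convergent integral $\int_GgT\,dg$ over normalized Haar
measure is an invariant morphism congruent to $T$ modulo $\mathcal I$.
\end{proof}

\section{On the isomorphism
$\mathbb K^t_n(\Rep_G(A,B))\simeq KK^{\oh}_{n-1}(A,B)$}\label{cliff}

Both sides are $8$-periodic, so we may assume $n\ge1$. We first recall Karoubi's
description of $\mathbb K^t_n=K^{0,n}$; see \cite{kar68} and
\cite[III.4]{kar78}. By polar decomposition, the involutions occurring there may
be taken selfadjoint.

An \emph{$n$-module} is an object $Z$ of $\tilde{\mathcal Q}$ with anticommuting
symmetries $e_1,\dots,e_n$. A \emph{gradation} of $Z$ is a symmetry anticommuting
with every $e_j$. The group $\mathbb K^t_n(\tilde{\mathcal Q})$ consists of
classes $[Z,\eta,\eta']$, where $\eta$ and $\eta'$ are gradations of an
$n$-module $Z$. Addition is direct sum. The class is invariant under unitary
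isomorphism and under homotopy of gradations, and
\begin{equation}\label{cocycle}
[Z,\eta,\eta']+[Z,\eta',\eta'']=[Z,\eta,\eta''].
\end{equation}
The class $[Z,\eta,\eta']$ vanishes if and only if $\eta\oplus\zeta$ and
$\eta'\oplus\zeta$ are homotopic gradations for some $n$-module with a gradation
$\zeta$.

By a \emph{strict} $n$-module we mean an object $X=(E,\phi)$ of $Rep_G(A,B)$ with
anticommuting symmetries $e_1,\dots,e_n\in\mathcal L(E)$ which are $G$-invariant
and commute exactly with $\phi$. A \emph{strict} gradation is one more such
symmetry, anticommuting with these.

A Kasparov $(A,B\hot C_{n-1})$-module is the same thing as a strict $n$-module
$X$ together with $F\in\mathcal D(X)$ such that $F$ anticommutes with the $e_j$
and $\dot F$ is a symmetry. Indeed, the canonical trace of $C_{n-1}$ turns the
underlying module into a Hilbert $B$-module. One takes for $e_n$ the grading
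operator, and for $j<n$ one takes $e_j=e_nR_j$, where $R_j$ is right
multiplication by the $j$th generator of $C_{n-1}$. Note that a strict gradation
defines a degenerate Kasparov module.

\begin{lemma}\label{strict}
\begin{enumerate}
\item If $(X,F)$ and $(X,F')$ are degenerate, then $[X,\dot F,\dot F']=0$.
\item Every $n$-module with a gradation in $\tilde{\mathcal Q}$ is a direct
summand of the image of a strict $n$-module with a strict gradation.
\item For every strict $n$-module $X$ there is a strict $n$-module $Y$ such that
$Y$ and $X\oplus Y$ both have strict gradations.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The infinite direct sums of copies of $F$ and $F'$ are again Kasparov
operators. They give a triple on $X^\infty$ which absorbs the given one.

(2) Let $C$ be the real algebra generated by $n+1$ anticommuting symmetries
$e_1,\dots,e_{n+1}$. Regard it as a Hilbert space with the monomials $e_I$ as an
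orthonormal basis. An $n$-module $Z$ with a gradation is a $C$-module, and
$2^{-(n+1)/2}\sum_Ie_I\otimes e_I^*$ is a $C$-linear isometry $Z\to C\otimes Z$.
The underlying object of $Z$ is a summand of the image of an object $X$ of
$Rep_G(A,B)$. So $Z$ is a summand of $C\otimes X$, on which $C$ acts strictly by
left multiplication.

(3) Let $\bar X$ be $X$ with every $e_j$ replaced by $-e_j$. The flip is a strict
gradation of $X\oplus\bar X$. Take $Y=(X\oplus\bar X)^\infty$, and note that
$X\oplus Y\cong Y$.
\end{proof}

\begin{theorem}\label{paschke}
There is a natural isomorphism
$\Phi:KK^{\oh}_{n-1}(A,B)\to\mathbb K^t_n(\tilde{\mathcal Q})$.
\end{theorem}

\begin{proof}
Given a Kasparov module $(X,F)$, choose a strict $n$-module $Y$ with a strict
gradation $\zeta$, and a strict gradation $\gamma$ of $X\oplus Y$. Put
$$
\Phi(X,F)=[X\oplus Y,\ \dot F\oplus\dot\zeta,\ \dot\gamma].
$$
For a second choice $(Y',\zeta',\gamma')$, stabilize both triples to
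$X\oplus Y\oplus Y'$. They then have the same first gradation and strict second
gradations, so their classes agree by \eqref{cocycle} and Lemma \ref{strict}(1).
The map $\Phi$ is additive and invariant under unitary equivalence and operator
homotopy. It vanishes on degenerate modules by Lemma \ref{strict}(1). So it is a
well-defined homomorphism, and it is clearly natural in $A$.

Observe that a gradation of the image of a strict $n$-module lifts to a Kasparov
operator. One takes any lift and applies in turn the commuting operations
$T\mapsto\frac12(T-e_jTe_j)$. In the same way, a path of gradations lifts to an
operator homotopy between prescribed lifts of its endpoints.

\textit{$\Phi$ is an epimorphism.} By Lemma \ref{strict}(2), every class has the
form $[X,\eta,\dot\gamma]$ with $X$ and $\gamma$ strict. It equals $\Phi(X,F)$
for a lift $F$ of $\eta$.

\textit{$\Phi$ is a monomorphism.} Suppose that $\Phi(X,F)=0$. Then
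$\dot F\oplus\dot\zeta$ and $\dot\gamma$ become homotopic after adding an
$n$-module with a gradation. By Lemma \ref{strict}(2), we may take this to be a
strict module with a strict gradation $\zeta'$. Lifting the homotopy, we obtain
an operator homotopy from $F\oplus\zeta\oplus\zeta'$ to the degenerate operator
$\gamma\oplus\zeta'$. Hence $(X,F)$ is zero in $KK^{\oh}_{n-1}(A,B)$.
\end{proof}

Propositions \ref{algtop} and \ref{quot} and Theorem \ref{paschke} prove Theorem
\ref{A}(1).

\section{Homotopy property of $\mathbb K^a_n(\Rep_G(A,-))$}\label{homot}

Theorem \ref{A}(2) follows from the next statement, applied to the algebras
$B\hot C_m$.

\begin{theorem}\label{hoh}
Let $\dens A<\bb$ and $\cov G<\bb$, and let $B$ be a graded $G$-algebra. Then
homotopic Kasparov $(A,B)$-modules have the same class in $KK^{\oh}(A,B)$.
\end{theorem}

Throughout this section we fix fewer than $\bb$ compact sets $K_\beta$ whose
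interiors cover $G$, and put $\|T\|_\beta=\sup_{g\in K_\beta}\|gT-T\|$.

\subsection{On the technical theorem for fewer than $\bb$ operators}

The cardinality assumption is used through the following form of the definition
of $\bb$.

\begin{itemize}
\item[(D)] Let $\alpha$ range over a set of cardinality less than $\bb$. Let
$r^\alpha_{j,m}\ge0$ satisfy $\lim_mr^\alpha_{j,m}=0$ for all $\alpha$ and $j$,
and let $\varepsilon_j>0$. Then there is $f:\mathbb N\to\mathbb N$ such that, for
each $\alpha$ and all sufficiently large $j$, we have
$r^\alpha_{j,m}\le\varepsilon_j$ for all $m\ge f(j)$.
\end{itemize}

Let $\mathcal E$ be a graded Hilbert module, so that $J=\mathcal K(\mathcal E)$
is $\sigma$-unital. Let $I\subset\mathcal L(\mathcal E)$ be a $\sigma$-unital,
graded, $G$-invariant $C^*$-subalgebra consisting of $G$-continuous operators.
Let $\Delta$ be a set of fewer than $\bb$ homogeneous operators with
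$[\Delta,I]\subset I$.

\begin{lemma}\label{qc}
The algebra $I$ has an increasing approximate unit $(u_r)_{r\in\mathbb N}$ of
even positive contractions such that $\|[d,u_r]\|\to0$ for all $d\in\Delta$, and
$\|u_r\|_\beta\to0$ for all $\beta$.
\end{lemma}

\begin{proof}
Start with any increasing approximate unit $(e_m)$ of even positive contractions.
Consider the bounded sequences
$$
c_m=[d,e_m]\in I\quad(d\in\Delta),\qquad
c_m=(g\mapsto ge_m-e_m)\in C(K_\beta,I).
$$
Each satisfies $c_mx\to0$ for every $x$ in the algebra containing it. In the
first case this follows from $[d,e_m]x=[d,e_mx]-e_m[d,x]$. In the second it
follows from the compactness of the sets $\{x(g)\}$ and $\{g^{-1}(x(g))\}$, where
$g$ runs over $K_\beta$.

Apply (D) to the numbers $\|c_mc_l^*\|$ with $\varepsilon_l=1/l$. Choose
$m_1<m_2<\cdots$ with $m_{j+1}\ge f(m_j)$. For each of our sequences we then have
$\|c_{m_j}c_{m_i}^*\|\le1/i$ whenever $j>i$ and $i$ is large. Put
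$$
u_r=2^{-r}\sum_{2^r<j\le2^{r+1}}e_{m_j}.
$$
This is an increasing approximate unit. By the $C^*$-identity, for large $r$,
$$
\Bigl\|2^{-r}\sum_{2^r<j\le2^{r+1}}c_{m_j}\Bigr\|^2\le
4^{-r}\sum_{2^r<i,j\le2^{r+1}}\|c_{m_j}c_{m_i}^*\|\le
2^{-r}\bigl(\sup_m\|c_m\|^2+1\bigr).
$$
The left side is $\|[d,u_r]\|^2$ or $\|u_r\|_\beta^2$, according to the case.
\end{proof}

\begin{proposition}\label{tech}
Let, in addition, $Z$ be a set of fewer than $\bb$ homogeneous operators with
$IZ\subset J$. Then there is an even $G$-continuous operator $M$, with
$0\le M\le1$, such that
$$
MI\subset J,\qquad(1-M)Z\subset J,\qquad[M,\Delta]\subset J,\qquad
gM-M\in J\quad(g\in G).
$$
\end{proposition}

\begin{proof}
(cf.\ \cite{hig}) Let $h\in I$ be even and strictly positive. We may assume that
$\Delta'=\Delta\cup Z\cup\{h\}$ consists of contractions. Take $(u_j)$ as in
Lemma \ref{qc}. By (D), after passing to a subsequence, each of the sequences
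$$
\|(1-u_j)h\|,\qquad\|[u_j,d]\|\quad(d\in\Delta),\qquad\|u_j\|_\beta
$$
is summable.

By polynomial approximation of the square root, there is a decreasing sequence
$\delta_j>0$ with the following property. For positive contractions $x,y$ and a
contraction $t$,
\begin{align*}
\|xt-tx\|\le2\delta_j&\ \Longrightarrow\ \|x^{1/2}t-tx^{1/2}\|\le2^{-j},\\
\|x-y\|\le2\delta_j&\ \Longrightarrow\ \|x^{1/2}-y^{1/2}\|\le2^{-j}.
\end{align*}
Apply Lemma \ref{qc} to $J$ and $\Delta'$ to obtain an approximate unit $(v_j)$
of $J$. We have $u_{j+1}z\in J$ for $z\in Z$. So by (D) we may pass to a
subsequence such that, for each $t\in\Delta'$, each $\beta$ and each $z\in Z$,
$$
\|[v_j,t]\|\le\delta_{j+1},\qquad\|v_j\|_\beta\le\delta_{j+1},\qquad
\|(1-v_j)^{1/2}u_{j+1}z\|\le2^{-j}
$$
for all large $j$. Put $v_0=0$ and $w_j=(v_j-v_{j-1})^{1/2}$. Since
$w_j^2\le1-v_{j-1}$, the sequences $\|[w_j,t]\|$, $\|w_j\|_\beta$ and
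$\|w_ju_jz\|$ are all summable.

The series $N=\sum w_ju_jw_j$ and $M=1-N=\sum w_j(1-u_j)w_j$ converge strictly to
even positive contractions. We have
\begin{align*}
Mh&=\sum\bigl(w_j(1-u_j)hw_j+w_j(1-u_j)[w_j,h]\bigr),\\
Nz&=\sum\bigl(w_ju_jzw_j+w_ju_j[w_j,z]\bigr),\\
[N,d]&=\sum[w_ju_jw_j,d],\\
gN-N&=\sum\bigl(g(w_ju_jw_j)-w_ju_jw_j\bigr).
\end{align*}
These series have terms in $J$ and converge absolutely. The last one converges
uniformly on each $K_\beta$, so $N$ is $G$-continuous. Finally, $hI$ is dense in
$I$, so $Mh\in J$ gives $MI\subset J$.
\end{proof}

\subsection{On homotopy and operator homotopy}

We follow the plan of \cite[\S6]{kas80} and \cite{ska84}. It starts from
Kasparov's theorem that the evaluations at $0$ and $1$ have the same class in the
nonequivariant group $KK^{\oh}(C[0,1],k)$; see \cite[\S6, Theorem 1]{kas80} and
\cite[\S18.5]{bla}. Compress the corresponding operator homotopy by the image of
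the unit of $C[0,1]$ and take selfadjoint parts. This gives a graded separable
Hilbert space $H$, a unital representation $\rho$ of $C[0,1]$ on $H$, and a norm
continuous path $(V_s)_{s\in[0,1]}$ of odd selfadjoint operators such that:
\begin{itemize}
\item $V_s^2-1$ and $[V_s,\rho(f)]$ are compact for all $s$ and $f$;
\item for $i=0,1$, the operator $V_i$ commutes with $\rho$, and $p_i=1-V_i^2$ is
the projection onto an even line on which $\rho$ acts by evaluation at $i$.
\end{itemize}
We let $G$ act trivially on $H$.

\begin{proof}[Proof of Theorem \ref{hoh}]
Let $(E,\phi,F)$ be a homotopy, with endpoints $x_0$ and $x_1$. We may assume
that $F=F^*$. Put
$$
\mathcal E=E\hot_{C([0,1],B)}(B\hot H).
$$
This module is countably generated, because $E$ is and $H$ is separable. For
$T\in\mathcal L(E)$ write $\tilde T=T\hot1$. Put $J=\mathcal K(\mathcal E)$ and
$I=\mathcal K(E)\hot1+J$. The algebra $I$ is $\sigma$-unital, graded and
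$G$-invariant, and consists of $G$-continuous operators.

\textit{Step 1: connections} (cf.\ \cite[Appendix A]{cs}, \cite[\S18.3]{bla}).
For $\xi\in E$ let $\theta_\xi:B\hot H\to\mathcal E$ be the creation operator. An
odd selfadjoint $W\in\mathcal L(\mathcal E)$ is a \emph{$V_s$-connection} if
$$
W\theta_\xi\sim(-1)^{\deg\xi}\theta_\xi(1\hot V_s)
$$
for all homogeneous $\xi$. In that case $gW$ is a $V_s$-connection too. The
algebra $\mathcal K(E)\hot1$ is the closed span of the operators
$\theta_\xi\theta_\eta^*$, and $\theta_\xi(1\hot(V_s^2-1))$ is compact. It
follows that
\begin{equation}\label{conn}
[W,I]\subset J,\qquad I(W^2-1)\subset J,\qquad I(gW-W)\subset J,\qquad
I[W,\tilde T]\subset J
\end{equation}
for all homogeneous $T\in\mathcal L(E)$. The last inclusion follows from the
first by the Leibniz rule.

Forget the action of $G$ for a moment. By the stabilization theorem, $E$ is a
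graded direct summand of $\hat\ell^2\hot C([0,1],B)$, where $\hat\ell^2$ is the
standard graded Hilbert space. So $\mathcal E$ is a summand of
$\hat\ell^2\hot B\hot H$. The compression $W'_s$ of $1\hot1\hot V_s$ to
$\mathcal E$ is a $V_s$-connection. Choose $\chi\in C_c(G)$ with $\chi\ge0$ and
integral $1$ for left Haar measure, and define the strict integral
$$
W_s=\int_G\chi(g)\,gW'_s\,dg .
$$
This operator is $G$-continuous and depends norm continuously on $s$. It is a
$V_s$-connection, because
$(gW'_s)\theta_\xi-(-1)^{\deg\xi}\theta_\xi(1\hot V_s)$ is compact and norm
continuous in $g$.

For $i=0,1$ the operator $V_i$ commutes with $\rho$, so $1\hot V_i$ is defined on
$\mathcal E$ itself. It is $G$-invariant, and therefore $W_i=W_i'=1\hot V_i$. In
particular $[W_i,\tilde T]=0$ for all $T\in\mathcal L(E)$.

\textit{Step 2: admissible pairs.} Let $M$ be an even $G$-continuous positive
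contraction and let $W$ be one of the $W_s$. Call $(M,W)$ \emph{admissible} if
the following hold modulo $J$:
\begin{itemize}
\item $M$ is $G$-invariant and commutes with $\tilde F$, $W$ and
$\tilde\phi(A)$;
\item $M$ annihilates $I$;
\item $1-M$ annihilates $W^2-1$, $[W,\tilde F]$, $[W,\tilde\phi(a)]$ and $gW-W$,
for all $a$ and $g$.
\end{itemize}
For such a pair put $F_{M,W}=M^{1/2}\tilde F+(1-M)^{1/2}W$. This operator is odd
and $G$-continuous, and
\begin{gather*}
F_{M,W}^*\sim F_{M,W},\qquad F_{M,W}^2-1\sim M(\tilde F^2-1),\\
[F_{M,W},\tilde\phi(a)]\sim M^{1/2}[\tilde F,\tilde\phi(a)],\qquad
gF_{M,W}-F_{M,W}\sim M^{1/2}(g\tilde F-\tilde F).
\end{gather*}
The operators $(\tilde F^2-1)\tilde\phi(a)$, $[\tilde F,\tilde\phi(a)]$ and
$(g\tilde F-\tilde F)\tilde\phi(a)$ lie in $I$, and $M^{1/2}I\subset J$. Hence
$(\mathcal E,\tilde\phi,F_{M,W})$ is a Kasparov module.

\textit{Step 3: a common $M$.} Let $\Delta$ consist of $\tilde F$, all
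$\tilde\phi(a)$ and all $W_s$. Let $Z$ consist of all the operators
$$
W_s^2-1,\qquad[W_s,\tilde F],\qquad[W_s,\tilde\phi(a)],\qquad gW_s-W_s.
$$
By \eqref{conn}, $[\Delta,I]\subset I$ and $IZ\subset J$. Each set
$\{gW_s-W_s:g\in K_\beta,\ s\in[0,1]\}$ is norm compact, hence separable. So
$\Delta$ and $Z$ have dense subsets of cardinality less than $\bb$. Apply
Proposition \ref{tech} to these subsets. By continuity, the resulting $M$ makes
every pair $(M,W_s)$ admissible. Thus $F_{M,W_0}$ and $F_{M,W_1}$ are operator
homotopic.

\textit{Step 4: the endpoints.} Let $i\in\{0,1\}$ and $P_i=1-W_i^2=1\hot p_i$.
This projection is $G$-invariant and commutes with $W_i$ and with every
$\tilde T$. Its range is the fibre of $E$ at $i$, so $P_iI\subset J$. It follows
that $(P_i,W_i)$ is admissible. For fixed $W$, admissibility is a convex
condition on $M$. So the segment from $M$ to $P_i$ gives an operator homotopy
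from $F_{M,W_i}$ to
$$
F_{P_i,W_i}=P_i\tilde F+(1-P_i)W_i.
$$
The last operator defines the direct sum of $x_i$ and a degenerate module. Hence
$x_0$ and $x_1$ have the same class in $KK^{\oh}(A,B)$.
\end{proof}

\section{On the failure of the isomorphism at $\bb$}\label{fail}

By Theorem \ref{A}(1), $\lambda_1$ is identified with the map
$KK^{\oh}(A,k)\to KK(A,k)$, and it is this map that we study.

Fix a family $\mathcal F$ of $\bb$ increasing functions $\mathbb N\to\mathbb N$
which is not eventually dominated by a single function. It has the following
property.

\begin{itemize}
\item[(U)] For every infinite $N\subset\mathbb N$ and every
$f:N\to\mathbb N$, some $g\in\mathcal F$ satisfies $g(i)\ge f(i)$ for infinitely
many $i\in N$.
\end{itemize}
Otherwise the function $i\mapsto f(\min\{l\in N:l\ge i\})$ would eventually
dominate every member of $\mathcal F$.

Let $(\mathcal H,\phi,F)$ be a Kasparov $(A,k)$-module. Let $Q$ be an even
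projection in $\phi(A)''$ such that $Q=\phi(a)Q$ for some $a\in A$, and suppose
that the essential norm $\|[F,Q]\|_e$ is less than $1$. Then
$$
(QFQ)^2-Q\sim-QF(1-Q)FQ
$$
has essential norm less than $1$, so $QFQ$ is an odd Fredholm operator on
$Q\mathcal H$. Denote by $\ind_QF$ the index of its restriction
$Q\mathcal H^+\to Q\mathcal H^-$. This integer is additive, and it is constant
along operator homotopies for which the bound on $[F,Q]$ persists. It vanishes
for degenerate modules, since then $F$ commutes with $Q$ and $F^2Q=Q$.

We shall also use repeatedly that $\|p_icp_i\|\to0$ if $c$ is compact and the
$p_i$ are mutually orthogonal projections.

\subsection{On a commutative example}

Let $Y=\mathbb N\times[0,1]$, and let $\chi_i$ be the characteristic function of
$\{i\}\times[0,1]$. Put $b_m(t)=\max(0,1-mt)$. For $g\in\mathcal F$ define
$b_g\in C_b(Y)$ by $b_g(i,t)=b_{g(i)}(t)$. Let $A\subset C_b(Y)\oplus C_b(Y)$ be
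the $C^*$-algebra generated by $C_0(Y)\oplus C_0(Y)$ and the pairs $(b_g,b_g)$.
It is commutative, and $\dens A\le\bb$.

For a representation $\phi$ of $A$ on a Hilbert space put
$$
p_i=\phi(\chi_i,\chi_i),\qquad q_i=\phi(\chi_i,0),\qquad
b_{i,m}=\phi(\chi_ib_m,\chi_ib_m).
$$
As $m\to\infty$, the operators $b_{i,m}$ decrease strongly to a projection
$z_i\le p_i$. Put $Q_i=q_iz_i$.

\begin{lemma}\label{rigid1}
If $[T,\phi(a)]\sim0$ for all $a\in A$, then $\|[T,Q_i]\|_e\to0$.
\end{lemma}

\begin{proof}
Put $T_i=p_iTp_i$. For each $g\in\mathcal F$,
\begin{equation}\label{small}
\|[T_i,b_{i,g(i)}]\|=\|p_i[T,\phi(b_g,b_g)]p_i\|\to0.
\end{equation}
Suppose that $\|[T_i,z_i]\|>\varepsilon>0$ for all $i$ in an infinite set $N$.
The norm is lower semicontinuous in the strong topology. So for $i\in N$ there is
$f(i)$ such that $\|[T_i,b_{i,m}]\|>\varepsilon$ for all $m\ge f(i)$. By (U) this
contradicts \eqref{small}. Thus $\|[T_i,z_i]\|\to0$. Since $T$ commutes with
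$p_i$ and $q_i$ modulo compact operators, we have $[T,Q_i]\sim q_i[T_i,z_i]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}(1)]
The convergence in Lemma \ref{rigid1} is uniform on norm compact sets of
operators $T$, and in particular along any operator homotopy. Therefore the
integers $\ind_{Q_i}F$, defined for large $i$, give a homomorphism
$$
\ind:KK^{\oh}(A,k)\to\prod_{\mathbb N}\mathbb Z\Big/\bigoplus_{\mathbb N}\mathbb Z.
$$
The algebra $C_b(Y)$ acts diagonally on the Hilbert $C[0,1]$-module
$E_0=\ell^2\otimes C[0,1]$, and $C_0(Y)$ acts by compact operators. So $A$ acts
on $E_0\oplus E_0$, where we take the first summand to be even and the second
odd. Every $(a_+,a_-)\in A$ satisfies $a_+-a_-\in C_0(Y)$. Hence the flip of the
two summands defines a homotopy. Let $x_0$ and $x_1$ be its endpoints.

For $x_0$, every $Q_i$ is the projection onto an even line, since $b_m(0)=1$. For
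$x_1$, every $Q_i$ is zero, since $b_m(1)=0$. Thus $\ind x_0=(1,1,\dots)$ and
$\ind x_1=0$, and $[x_0]-[x_1]$ is a nonzero element of the kernel of
$\lambda_1$. Theorem \ref{A}(2) now forces $\dens A=\bb$.
\end{proof}

\subsection{On two contractible examples}

Let $\Gamma$ be the subgroup of $\mathbb Z^{\mathbb N}$ generated by
$\mathcal F$, with the discrete topology. It has cardinality $\bb$. It acts on
$\Lambda=\mathbb N\times\mathbb Z$ by $g\cdot(i,j)=(i,j+g(i))$. Let $u_g$ be the
corresponding unitaries on $\ell^2(\Lambda)$, and let
$\mathcal K=\mathcal K(\ell^2(\Lambda))$, with matrix units
$\epsilon_{\mu\nu}$. Inside
$\mathcal L(\ell^2(\Lambda))\oplus\mathcal L(\ell^2(\Lambda))$ consider
$$
D_0=(\mathcal K\oplus\mathcal K)+k\cdot1,\qquad
D=C^*\bigl(D_0,\ (u_g,u_g):g\in\Gamma\bigr),
$$
and put
$$
A_0=C_0((0,1],D_0),\qquad A=C_0((0,1],D).
$$
The group $\Gamma$ acts on $D_0$ and $A_0$ by conjugation with $(u_g,u_g)$. The
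algebra $A_0$ is separable and equivariantly contractible. The algebra $A$ is
contractible, and $\dens A\le\bb$. It is of type I, because
$D/(\mathcal K\oplus\mathcal K)$ is commutative. By homotopy invariance, the
nonequivariant groups $KK_*(A,k)$ and the $\Gamma$-equivariant groups
$KK_*(A_0,k)$ vanish.

Let $X=(\mathcal H,\phi)$ be an object of $Rep_\Gamma(A_0,k)$, with $\Gamma$
acting by unitaries $U_g$. Extend $\phi$ to the multiplier algebra on the
essential subspace, and by zero on its complement. This gives a covariant
representation $\sigma$ of $D_0$. Let $h$ be the image under $\phi$ of the
function $t\mapsto t\cdot1$. It commutes with $\sigma(D_0)$ and with the $U_g$,
and $h\sigma(d)\in\phi(A_0)$ for all $d\in D_0$.

Fix $o\in\Lambda$, and put
$$
e_{\mu\nu}=\sigma(\epsilon_{\mu\nu},\epsilon_{\mu\nu}),\qquad
q=\sigma(\epsilon_{oo},0).
$$
For $s\in(0,1]$ let $P_s$ be the projection onto $\ker(h-s)$, and put
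$Q_s=P_sq$.

\begin{lemma}\label{rigid2}
For every endomorphism $T$ of $X$ and every $s\in(0,1]$, we have $[T,Q_s]\sim0$.
\end{lemma}

\begin{proof}
Put $S=Th$. By \eqref{mor}, $S$ commutes modulo compact operators with $h$, with
$\sigma(D_0)$ and with every $U_g$. Since $[S,Q_s]\sim s[T,Q_s]$, it suffices to
show that $[S,Q_s]\sim0$.

On $L=e_{oo}\mathcal H$ consider the operators $S_\mu=e_{o\mu}Se_{\mu o}$ for
$\mu\in\Lambda$. They satisfy $S_\mu\sim S_o$, and
\begin{equation}\label{r1}
\|[S_\mu,h]\|=\|e_{o\mu}[S,h]e_{\mu o}\|\to0\qquad(\mu\to\infty).
\end{equation}
The operator $w_g=e_{o,go}U_ge_{oo}$ is a unitary on $L$ commuting with $h$, and
$U_ge_{\mu o}=e_{g\mu,o}w_g$. Hence, for each $g\in\Gamma$,
\begin{equation}\label{r2}
\|w_g^*S_{g\mu}w_g-S_\mu\|=\|e_{o\mu}(U_g^*SU_g-S)e_{\mu o}\|\to0
\qquad(\mu\to\infty).
\end{equation}

Let $\mathcal N$ be the commutant of $h$ in $\mathcal L(L)$. We claim that
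$S_o\in\mathcal N+\mathcal K(L)$. This sum is norm closed. So if the claim is
false, there is $\varepsilon>0$ such that every $S_\mu$ is at distance greater
than $\varepsilon$ from $\mathcal N$. Then for each $i$ there is $\delta_i>0$
such that
\begin{equation}\label{r3}
\|R-S_{(i,0)}\|\le\varepsilon\ \Longrightarrow\ \|[R,h]\|\ge\delta_i
\qquad(R\in\mathcal L(L)).
\end{equation}
Indeed, otherwise a weak cluster point of a sequence of such operators $R$ with
$\|[R,h]\|\to0$ would be an element of $\mathcal N$ within $\varepsilon$ of
$S_{(i,0)}$.

By \eqref{r1}, there is $f(i)$ such that $\|[S_{(i,j)},h]\|<\delta_i$ for all
$j\ge f(i)$. By (U), some $g\in\mathcal F$ satisfies $g(i)\ge f(i)$ for
infinitely many $i$. For these $i$, the operator $R_i=w_g^*S_{(i,g(i))}w_g$
satisfies $\|[R_i,h]\|<\delta_i$. But by \eqref{r2}, $R_i$ is within
$\varepsilon$ of $S_{(i,0)}$ when $i$ is large. This contradicts \eqref{r3} and
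proves the claim.

Every element of $\mathcal N$ commutes with $P_s|_L$. Since $[S,e_{oo}]\sim0$,
the claim gives $[S,P_se_{oo}]\sim0$. Finally, $Q_s=P_se_{oo}q$ and
$[S,q]\sim0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}(2) and (3)]
By Lemma \ref{rigid2}, for each $s\in(0,1]$ the index $\ind_{Q_s}$ is a
homomorphism from the $\Gamma$-equivariant group $KK^{\oh}(A_0,k)$ to
$\mathbb Z$.

For $t\in(0,1]$ define a Kasparov module $y_t$ as follows. Its Hilbert space is
$\ell^2(\Lambda)\oplus\ell^2(\Lambda)$, with the first summand even and the
second odd. A function $a$ acts as $a(t)$, the group acts by $u_g\oplus u_g$, and
$F$ is the flip. The two components of any element of $D$ differ by a compact
operator. So $y_t$ is both an equivariant Kasparov module over $A_0$ and a
nonequivariant one over $A$.

For $y_t$, the projection $Q_s$ is zero if $s\ne t$, and is the projection onto
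an even line if $s=t$. Hence $\ind_{Q_s}y_t=\delta_{st}$, and the classes $[y_t]$
are linearly independent in $KK^{\oh}(A_0,k)$. This proves (3).

For (2), let $(\mathcal H,\phi,F)$ be a nonequivariant Kasparov $(A,k)$-module.
Let $U_g$ be the image of the multiplier $(u_g,u_g)$ on the essential subspace of
$\phi$, and the identity on its complement. For $a\in A_0$ we have
$U_g^*\phi(a)\in\phi(A)$, so
$$
(U_gFU_g^*-F)\phi(a)\sim[\phi(a),F]\sim0.
$$
If the module is degenerate, both relations are equalities. Restriction to $A_0$
therefore defines a homomorphism from $KK^{\oh}(A,k)$ to the $\Gamma$-equivariant
group $KK^{\oh}(A_0,k)$, and it sends $[y_t]$ to $[y_t]$. So the classes $[y_t]$
are linearly independent in $KK^{\oh}(A,k)$ as well. As before, Theorem
\ref{A}(2) shows that $\dens A=\bb$.
\end{proof}

\end{document}
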